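\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\gz}{\mathfrak z}

\begin{document}

\title[A short proof of spectral estimates]{A short proof of spectral estimates for Schr\"odinger operators on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normalized Laplacian with a periodic potential on a periodic discrete graph. Korotyaev and Saburova proved that its first spectral band is non-degenerate, and compared the length of this band and the effective mass with those of the Laplacian. We derive their theorem, with the same constants, from one Rayleigh quotient. The proof uses neither the Perron--Frobenius theorem nor finitely supported eigenfunctions, and it gives an explicit lower bound for the first band. We also include a short proof of their estimates for the measure of the spectrum and for the gaps.
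\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators on periodic graphs describe electrons in crystals in the tight-binding approximation. Their spectrum is a finite union of bands, some of which may shrink to points. The behavior at low energies is governed by the first band and by the effective mass at its bottom.

Kirsch and Simon \cite{KiS87} estimated these two quantities on $\R^d$ and $\Z^d$ in terms of the positive periodic ground state. Korotyaev and Saburova \cite[Theorem 2.1]{KS} extended the estimates to all periodic graphs and showed that the first band is never a point. Sabri and Youssef \cite[Theorem 2.7]{SY23} later found a simpler proof of this last assertion. Both proofs rely on the theorem that every flat band has a finitely supported eigenfunction. Upper bounds for the total length of the bands are given in \cite{KS14}, \cite[Theorem 2.2]{KS} and \cite{KS20}, lower bounds in \cite{KS22}, and bounds at large coupling in \cite{Sa26}.

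This paper has two goals:

\noindent 1) \emph{to prove the whole of {\rm\cite[Theorem 2.1]{KS}} from a single formula for the first band function, with no results on periodic operators taken from elsewhere;}

\noindent 2) \emph{to give a short proof of the companion result {\rm\cite[Theorem 2.2]{KS}}, including its sharpness.}

\subsection{Schr\"odinger operators on periodic graphs}
Let $\Gamma=(V,\cE)$ be a connected graph, with loops and multiple edges allowed. Suppose that $\Z^d$, $d\ge1$, acts freely on $\Gamma$, written $v\mapsto v+k$, and that the quotient $\Gamma_*=(V_*,\cE_*)$ is finite. Put $\nu=\#V_*$. Every edge of $\Gamma$ or $\Gamma_*$, loops included, has two orientations. The sets of oriented edges are $\cA$ and $\cA_*$. We write $(v,u)$ for an edge from $v$ to $u$, and $\vk_v$ for the number of oriented edges leaving $v$.

The normalized Laplacian $\Delta$ and the Schr\"odinger operator $H$ on $\ell^2(V)$ are
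\begin{equation}\label{H}
(\Delta f)(v)=f(v)-\sum_{(v,u)\in\cA}\frac{f(u)}{\sqrt{\vk_v\vk_u}},\qquad H=\Delta+Q,
\end{equation}
where $Q:V\to\R$ is $\Z^d$-periodic.

\subsection{Edge indices}
Fix a set $V_0\subset V$ with one vertex from each orbit. An edge $e=(v,u)$ with $v\in V_0+k$ and $u\in V_0+k'$ has \emph{index} $\tau(e)=k'-k$, see \cite{KS14}. The index is constant on orbits, so it is defined on $\cA_*$. Let $\cB_*\subset\cA_*$ consist of the edges with non-zero index. In \cite{KS} the set $V_0$ is the vertex set of a tree; here it is arbitrary. Indices will be needed only for Theorem \ref{T2}.

\subsection{Fiber operators and the spectrum}
For $\vt\in\T^d=\R^d/(2\pi\Z)^d$ consider the $\nu$-dimensional space of Bloch functions
$$
\cF_\vt=\big\{f:V\to\mathbb C\ \big|\ f(v+k)=e^{i\langle k,\vt\rangle}f(v)\ \text{ for all } v\in V,\ k\in\Z^d\big\}.
$$
For $f\in\cF_\vt$, the number $|f(v)|$ depends only on the orbit of $v$. Likewise $f(u)\overline{f(v)}$ and $|f(v)-f(u)|$ depend only on the orbit of the edge $(v,u)$. \emph{In sums over $V_*$, $\cE_*$ or $\cA_*$, each term is evaluated on a representative vertex or edge of $\Gamma$.} We put $\|f\|^2=\sum_{v\in V_*}|f(v)|^2$.

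The \emph{fiber operator} $H(\vt)$ is the expression \eqref{H} acting on $\cF_\vt$. Its quadratic form
\begin{equation}\label{form}
\langle H(\vt)f,f\rangle=\sum_{v\in V_*}\big(1+Q(v)\big)|f(v)|^2-\sum_{(v,u)\in\cA_*}\frac{f(u)\overline{f(v)}}{\sqrt{\vk_v\vk_u}}
\end{equation}
is real, so $H(\vt)$ is self-adjoint. Restriction to $V_0$ maps $\cF_\vt$ unitarily onto $\ell^2(V_0)$ and turns $H(\vt)$ into the matrix with phases $e^{i\langle\tau(e),\vt\rangle}$ used in \cite{KS}.

The eigenvalues $\lambda_1(\vt)\le\dots\le\lambda_\nu(\vt)$ of $H(\vt)$ are continuous in $\vt$. Their ranges are the \emph{bands}, and Floquet theory \cite[Chapter 4]{BK13} gives
$$
\sigma(H)=\bigcup_{n=1}^\nu\sigma_n(H),\qquad \sigma_n(H)=[\lambda_n^-,\lambda_n^+]=\lambda_n(\T^d).
$$
A band is \emph{non-degenerate} if $\lambda_n^-<\lambda_n^+$. A \emph{gap} is a bounded component of $\R\setminus\sigma(H)$. When $Q=0$ we write $\lambda_n^0(\vt)$ and $\lambda_n^{0\pm}$.

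\section{Main results}

\subsection{Estimates for the first band}
Let $M$ and $M_0$ be the Hessians of $\lambda_1$ and $\lambda_1^0$ at $\vt=0$. The \emph{effective mass tensors} of $H$ and $\Delta$ are $m=M^{-1}$ and $m_0=M_0^{-1}$. That they exist is part of the theorem below. With $a_1,\dots,a_d$ the standard basis of $\Z^d$, put
$$
\vk_*=\sum_{v\in V_*}\vk_v,\qquad L=\max_{v\in V,\ 1\le j\le d}\operatorname{dist}(v,v+a_j),
$$
where dist is the path distance in $\Gamma$. By connectivity and periodicity, $L<\infty$.

\begin{theorem}\label{T1}
i) The eigenvalue $\lambda_1(0)$ of $H(0)$ is simple and has a strictly positive eigenfunction $\psi$.

ii) Let $\psi_-$ and $\psi_+$ be the minimum and the maximum of $\psi(v)/\sqrt{\vk_v}$, and let $c_0=\psi_+/\psi_-$. Then $\lambda_1^-=\lambda_1(0)$ and
\begin{equation}\label{band}
c_0^{-2}|\sigma_1(\Delta)|\le|\sigma_1(H)|\le c_0^2\,|\sigma_1(\Delta)|,\qquad |\sigma_1(\Delta)|\ge\frac4{\vk_*L^2}.
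\end{equation}
In particular, the band $\sigma_1(H)$ is non-degenerate.

iii) The Hessians $M$ and $M_0$ exist and are positive definite, and
\begin{equation}\label{mass}
c_0^{-2}m_0\le m\le c_0^2\,m_0.
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.} 1) This contains \cite[Theorem 2.1]{KS}. The last inequality in \eqref{band} is an addition.

2) The proof in \cite{KS} factorizes the fiber Laplacian, derives a separate ground state identity for $H(\vt)$, and estimates two test vectors. It also depends on four outside results:

$\bullet$ the Perron--Frobenius theorem;

$\bullet$ the identity $\lambda_1^-=\lambda_1(0)$ of Sy and Sunada \cite{SS92};

$\bullet$ the existence of finitely supported eigenfunctions for flat bands \cite[Theorem 4.5.2]{BK13};

$\bullet$ the invertibility of $M_0$, which is implicit in the definition of $m_0$ and is proved in \cite[Theorem 1.2]{KS16} by second order perturbation theory.

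\noindent The argument of \cite{SY23} covers only non-degeneracy and keeps the first and third of these. We use none of the four and no factorization. The saving comes from leaving Bloch functions on $\Gamma$. There the Rayleigh quotient contains no phases, and a Bloch function has to change along any path from $v$ to $v+a_j$ on which it starts non-zero, unless $e^{i\vt_j}=1$. This one observation gives both the non-degeneracy and the invertibility.

3) The tools themselves are not new. Comparing eigenvalues through the substitution $f=\psi g$ is the method of Kirsch and Simon \cite{KiS87}, also followed in \cite{KS}; see \cite{FSW08,CSZ21} for Jacobi matrices. Lemma \ref{L2} is an elementary case of Sunada's idea of bounding the lowest twisted eigenvalue by the distance from the twisting representation to the trivial one, see \cite{Su89} and, for graphs, \cite{SS92}. Our contribution is the reduction of the whole theorem to these two short steps.

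\subsection{Estimate of the measure of the spectrum}
Let $\gz_v$ be the number of edges of $\cB_*$ leaving $v$, and put
$$
\gz=\sum_{v\in V_*}\frac{\gz_v}{\vk_v},\qquad q_\bullet=\max Q-\min Q.
$$

\begin{theorem}\label{T2}
i) The bands and the gaps $\gamma_1,\dots,\gamma_s$ of $H$ satisfy
\begin{gather}
|\sigma(H)|\le\sum_{n=1}^\nu|\sigma_n(H)|\le2\gz,\label{meas}\\
\sum_{n=1}^s|\gamma_n|\ge\lambda_\nu^+-\lambda_1^--2\gz\ge|\lambda_\nu^{0+}-q_\bullet|-2\gz.\label{gaps}
\end{gather}

ii) Suppose that all edges of $\cB_*$ are loops at one vertex of $\Gamma_*$, and that for some $\vt_0\in\T^d$ we have $e^{i\langle\tau(e),\vt_0\rangle}=-1$ for all $e\in\cB_*$. Then, for every $Q$, equality holds throughout \eqref{meas} and in the first inequality of \eqref{gaps}.
\end{theorem}

\noindent\textbf{Remarks.} 1) This is \cite[Theorem 2.2]{KS}. Item ii) applies, for instance, to the lattice $\Z^d$ with a copy of a fixed finite connected graph attached at each vertex, with $\vt_0=(\pi,\dots,\pi)$.

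2) Here we keep the known method, which is to enclose $H(\vt)$ between two constant matrices and take traces \cite{KS14,KS,FLP18}. We only shorten it: a scalar inequality produces the enclosure at once, and the second inequality in \eqref{gaps} is a triangle inequality.

3) In \cite{KS} a gap is defined to lie between two non-degenerate bands, but the proof there counts all bounded components of $\R\setminus\sigma(H)$, as we do. The two totals agree unless $\lambda_\nu^+$ is an isolated point of $\sigma(H)$. In that case \eqref{gaps} can fail for the narrower definition; an example closes Section \ref{S4}.

\medskip

Section \ref{S3} gives the formula for the first band function and a lower bound for it. Both theorems are proved in Section \ref{S4}. Section \ref{S5} lists the textbook facts about matrices that we use.

\section{A formula for the first band function}\label{S3}

For a positive periodic function $\vp$ on $V$ and $0\ne g\in\cF_\vt$, define
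\begin{equation}\label{R}
R_\vp(g)=\frac{\sum_{\{v,u\}\in\cE_*}\vp(v)\vp(u)\,|g(v)-g(u)|^2}{\sum_{v\in V_*}\vp(v)^2\,\vk_v\,|g(v)|^2}.
\end{equation}
We write $R_1$ when $\vp\equiv1$.

\begin{lemma}\label{L1}
Let $\psi>0$ be periodic with $H\psi=E\psi$, and put $\vp(v)=\psi(v)/\sqrt{\vk_v}$. Then $R_\vp(g)$ is the Rayleigh quotient of $H(\vt)-E$ at $\psi g$. Moreover, $E=\lambda_1(0)$ and
\begin{equation}\label{min}
\lambda_1(\vt)-\lambda_1(0)=\min_{0\ne g\in\cF_\vt}R_\vp(g).
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Subtract the zero function $g\,(H-E)\psi$ from $(H-E)(\psi g)$. The terms containing $1+Q-E$ cancel, and we get
$$
\psi(v)\big((H-E)(\psi g)\big)(v)=\sum_{(v,u)\in\cA}\vp(v)\vp(u)\big(g(v)-g(u)\big).
$$
Multiply by $\overline{g(v)}$ and sum over $v\in V_*$. The two orientations of an edge together contribute $\vp(v)\vp(u)|g(v)-g(u)|^2$. So the numerator in \eqref{R} is $\langle(H(\vt)-E)\psi g,\psi g\rangle$, and the denominator is $\|\psi g\|^2$. Since $g\mapsto\psi g$ is a bijection of $\cF_\vt$, the minimum of $R_\vp$ is $\lambda_1(\vt)-E$. At $\vt=0$ this minimum is $R_\vp(1)=0$. \qed

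\begin{lemma}\label{L2}
If $0\ne g\in\cF_\vt$, then $R_1(g)\ge|e^{i\vt_j}-1|^2/(\vk_*L^2)$ for $j=1,\dots,d$.
\end{lemma}

\noindent\textbf{Proof.} Scale $g$ so that $\max|g|=|g(w)|=1$, and let $\delta$ be the largest value of $|g(v)-g(u)|$ on an edge. Then $R_1(g)\ge\delta^2/\vk_*$. A shortest path from $w$ to $w+a_j$ gives $|e^{i\vt_j}-1|=|g(w+a_j)-g(w)|\le L\delta$. \qed

\section{Proof of the main results}\label{S4}

\subsection{Estimates for the first band}\ \smallskip

\noindent\textbf{Proof of Theorem \ref{T1}.} \emph{i}) Let $f\in\cF_0$ be an eigenfunction for $\lambda_1(0)$. By \eqref{form}, replacing $f$ with $\psi=|f|$ does not increase the Rayleigh quotient, so $\psi$ is also an eigenfunction for $\lambda_1(0)$. If $\psi(v)=0$, the eigenvalue equation at $v$ forces $\psi$ to vanish at all neighbors of $v$, and hence everywhere. Thus $\psi>0$. By Lemma \ref{L1}, every eigenfunction for $\lambda_1(0)$ has the form $\psi g$ with $R_\vp(g)=0$. Such a $g$ is constant, because $\Gamma$ is connected.

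\emph{ii}) The function $v\mapsto\sqrt{\vk_v}$ is annihilated by $\Delta$. So Lemma \ref{L1} with $Q=0$ gives $\lambda_1^0(0)=0$ and $\lambda_1^0(\vt)=\min R_1$. All the weights $\vp(v)\vp(u)$ and $\vp(v)^2$ in \eqref{R} lie in $[\psi_-^2,\psi_+^2]$, so $c_0^{-2}R_1\le R_\vp\le c_0^2R_1$. Taking minima over $\cF_\vt\setminus\{0\}$, here and in Lemma \ref{L2}, we obtain
\begin{equation}\label{key}
c_0^{-2}\lambda_1^0(\vt)\le\lambda_1(\vt)-\lambda_1(0)\le c_0^2\,\lambda_1^0(\vt),\qquad
\lambda_1^0(\vt)\ge\max_j\frac{|e^{i\vt_j}-1|^2}{\vk_*L^2}.
\end{equation}
Hence both band functions are smallest at $\vt=0$. Taking maxima over $\vt$ gives \eqref{band}.

\emph{iii}) By i), the functions $\lambda_1$ and $\lambda_1^0$ are smooth near their minimum point $0$. Put $\vt=t\xi$ in \eqref{key}, with $\xi\in\R^d$, divide by $t^2/2$ and let $t\to0$. This gives
$$
c_0^{-2}M_0\le M\le c_0^2M_0,\qquad \langle M_0\xi,\xi\rangle\ge\frac{2\max_j\xi_j^2}{\vk_*L^2}.
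$$
So both matrices are positive definite, and inverting them gives \eqref{mass}. \qed

\medskip

\noindent\textbf{Remark.} Non-degeneracy alone does not need Lemma \ref{L2}: for $\vt\ne0$ the space $\cF_\vt$ has no non-zero constants, so the minimum in \eqref{min} is positive. The same argument works for arbitrary positive symmetric periodic edge weights $b(v,u)$ in place of $(\vk_v\vk_u)^{-1/2}$, which is the setting of \cite{SY23}. The weights in the numerator of \eqref{R} are then $b(v,u)\psi(v)\psi(u)$.

\subsection{Estimate of the measure of the spectrum}\ \smallskip

\noindent\textbf{Proof of Theorem \ref{T2}.} \emph{i}) Identify $\cF_\vt$ with $\ell^2(V_0)$ by restriction. An edge of index zero has a representative with both ends in $V_0$. So omitting the edges of $\cB_*$ from \eqref{form} leaves the form of a self-adjoint matrix $H_0$ that does not depend on $\vt$. Since $\cB_*$ is closed under reversal of edges, the omitted sum has modulus at most
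$$
\frac12\sum_{(v,u)\in\cB_*}\Big(\frac{|f(v)|^2}{\vk_v}+\frac{|f(u)|^2}{\vk_u}\Big)=\langle Zf,f\rangle,\qquad Z=\operatorname{diag}\Big(\frac{\gz_v}{\vk_v}\Big).
$$
Thus $H_0-Z\le H(\vt)\le H_0+Z$. Writing $\mu_n(A)$ for the $n$-th smallest eigenvalue of $A$, we get
\begin{equation}\label{incl}
\sigma_n(H)\subset\big[\mu_n(H_0-Z),\,\mu_n(H_0+Z)\big].
\end{equation}
The lengths of these intervals add up to $2\operatorname{Tr}Z=2\gz$, which proves \eqref{meas}.

The gaps have total length $\lambda_\nu^+-\lambda_1^--|\sigma(H)|$, so the first inequality in \eqref{gaps} follows. For the second, note that
$$
\rho(A)=\max\sigma(A)-\min\sigma(A)=\sup_{\|f\|=\|h\|=1}\big|\langle Af,f\rangle-\langle Ah,h\rangle\big|
$$
is a seminorm on bounded self-adjoint operators in $\ell^2(V)$. Therefore
$$
\lambda_\nu^+-\lambda_1^-=\rho(\Delta+Q)\ge|\rho(\Delta)-\rho(Q)|=|\lambda_\nu^{0+}-q_\bullet|.
$$

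\emph{ii}) Let $o$ be the vertex carrying the loops. Each $e\in\cB_*$ contributes $-e^{i\langle\tau(e),\vt\rangle}|f(o)|^2/\vk_o$ to \eqref{form}. Hence $H(0)=H_0-Z$ and $H(\vt_0)=H_0+Z$, so \eqref{incl} is an equality. Since $Z$ has rank one, interlacing shows that the intervals in \eqref{incl} have disjoint interiors. Thus $|\sigma(H)|=2\gz$, which gives all the asserted equalities. \qed

\medskip

\noindent\textbf{Remark.} The following example shows why all bounded components of $\R\setminus\sigma(H)$ must count as gaps. Attach a triangle $o,x,y$ to each vertex $o$ of the lattice $\Z^2$, take one triangle as $V_0$, and let $Q(o)=0$, $Q(x)=Q(y)=1$. The vector with values $0,1,-1$ at $o,x,y$ is an eigenvector of every $H(\vt)$, with eigenvalue $5/2$. On its orthogonal complement $H(\vt)$ has the matrix
$$
\begin{pmatrix}1-\frac13(\cos\vt_1+\cos\vt_2)&-1/\sqrt6\\ -1/\sqrt6&3/2\end{pmatrix},
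$$
whose eigenvalues are at most $5/3+1/\sqrt6<5/2$. So $5/2$ is an isolated top point of $\sigma(H)$. By ii), the first inequality in \eqref{gaps} is an equality. It therefore fails if the interval $(\lambda_2^+,5/2)$ is left out.

\section{Properties of matrices}\label{S5}

We used the following standard facts about self-adjoint $(\nu\times\nu)$-matrices. For i), iii) and iv) see \cite[Chapters 4 and 7]{HJ85}. Item ii) is the implicit function theorem applied to the characteristic polynomial. Theorem \ref{T1} needs only i)--iii).

\smallskip

i) \emph{The minimum of the Rayleigh quotient $\langle Af,f\rangle/\|f\|^2$ is $\mu_1(A)$. It is attained exactly at the eigenvectors for $\mu_1(A)$.}

ii) \emph{If $A(\vt)$ is smooth in $\vt$ and $\mu_1(A(0))$ is simple, then $\mu_1(A(\vt))$ is smooth near $\vt=0$.}

iii) \emph{If $A$ is positive definite and $A\le B$, then $B^{-1}\le A^{-1}$.}

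iv) \emph{If $A\le B$, then $\mu_n(A)\le\mu_n(B)$ for all $n$. If in addition $B-A$ has rank one, then $\mu_n(B)\le\mu_{n+1}(A)$ for $n<\nu$.}

\end{document}
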